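\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Exp}{\mathsf{Exp}}

\title{Arm exposition for all colour sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gassmann, Manolescu and Mohanarangan showed that, in any planar percolation model, polychromatic arms in an annulus can be explored so that, with positive probability, each arm remains accessible through an unexplored tube. They left the monochromatic case open.

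We prove this for every colour sequence. For $N$ arms, our tubes have width of order $1/N$, which is optimal, and the exploration succeeds with probability at least $1/2$. Both quantities were previously exponentially small in $N$. Narrower tubes make failure exponentially unlikely, but we show that its probability cannot be made zero. As an application, $N$ arms of critical FK-percolation can be separated and extended at cost $e^{-O(N^2)}$, whatever the configuration at smaller scales.
\end{abstract}

\maketitle

\section{Introduction}

Many arguments in planar percolation require prolonging several disjoint paths that cross an annulus. This is possible when the paths end far from one another, and arm separation asserts that they do so with uniformly positive conditional probability. It goes back to Kesten \cite{Kes87}; see \cite{Nol08} for Bernoulli percolation and \cite{CDH16,DMT21} for FK-percolation. A version uniform in the configuration at smaller scales was conjectured in \cite{GPS13} and proved in the half-plane in \cite{DGLZ22}.

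Gassmann, Manolescu and Mohanarangan \cite{GMM26} recently obtained this uniform version in the full plane. They isolated a geometric statement, \emph{arm exposition}, which holds for every percolation measure: the arms can be found by an exploration that leaves an unexplored tube leading to each of them. Their proof cuts the annulus along an interface, so it needs arms of both colours. The monochromatic case is left open in \cite[Remark~2]{GMM26}. Monochromatic arms are known to behave differently. They have their own exponents \cite{BN11,NQSZ23,Cai26}, and a single configuration may contain families of arms with very different windings \cite{BN11}.

In this paper we give an exploration that works for all colour sequences. It also yields tubes of the best possible order of width, and a probability of success that does not deteriorate with the number of arms.

\subsection{Definitions and main result}

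We use the setting of \cite{GMM26}. A \emph{tiling} $\calG$ is a locally finite cover of $\bbR^2$ by closed Jordan domains, called \emph{cells}, with rectifiable boundaries and disjoint interiors, such that each point lies in at most three cells. Two cells that intersect then share an arc, and are called adjacent. A configuration $\om\in\{0,1\}^{\calG}$ declares each cell \emph{open} (colour $1$) or \emph{closed} (colour $0$). A \emph{walk} is a sequence of successively adjacent cells, and a \emph{path} is a finite walk without repetitions.

Let $\La_r=[-r,r]^2$ and $\Ann(r,R)=\overline{\La_R\setminus\La_r}$. For $\sigma\in\{0,1\}^N$, the event $A_\sigma(r,R)$ asks for disjoint paths from $\partial\La_r$ to $\partial\La_R$ whose colours are $\sigma_1,\dots,\sigma_N$ in counterclockwise order. To make this order unambiguous, we adopt the convention that the inner box is a union of cells. Its shape plays no role: $\La_r$ may stand for any closed Jordan domain made of cells and contained in $\La_{R/2}$, such as a lattice approximation of the box.

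An \emph{exploration algorithm} queries cells one at a time. The next query and the decision to stop depend only on the previous answers and on independent randomness. The \emph{explored set} $\Exp$ is the union of the queried cells.

A \emph{tube of quality $\eta$} at scale $R$ is a union of at most $\eta^{-2}$ distinct squares of a grid of mesh $2\eta R$, listed so that consecutive squares share a side. A \emph{crossing} of the tube is a curve inside it from the first square to the last.

Suppose that $\Exp$ consists of cells meeting $\Ann(r,R)$ and contains disjoint paths $\gamma_1,\dots,\gamma_N$ of colours $\sigma_1,\dots,\sigma_N$, starting from $\partial\La_r$ in counterclockwise order. We say that $\Exp$ \emph{$\eta$-exposes paths of colours $\sigma$} (towards the outside) if there are tubes $T_1,\dots,T_N\subset\Ann(R/2,(1+2\eta)R)$ of quality $\eta$, with first squares outside the interior of $\La_R$, such that
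\begin{enumerate}[label=(\roman*)]
\item every crossing of $T_i$ meets $\gamma_i$;
\item the \emph{exposition zones} are disjoint from $\Exp$ and from each other. Here the zone of $\gamma_i$ is the set of points that can be reached from the first square within $T_i\setminus\gamma_i$.
\end{enumerate}

\begin{thm}[Arm exposition]\label{thm:main}
Let $\sigma\in\{0,1\}^N$ be any colour sequence and let $0<\eta\le 1/(500N)$. Let $0<r<R/2$, and let $\calG$ be a tiling in which the cells meeting $\Ann(R/2,R)$ have diameter at most $\eta R$. Then there is an exploration algorithm such that
\[
\bbP\big[\text{$\Exp$ $\eta$-exposes paths of colours $\sigma$}\,\big|\,A_\sigma(r,R)\big]\ \ge\ 1-2^{-\lfloor 1/(500N\eta)\rfloor}\ \ge\ \tfrac12
\]
for every probability measure $\bbP$ on $\{0,1\}^\calG$ with $\bbP[A_\sigma(r,R)]>0$.
\end{thm}

Exposition towards the inside is treated in Remark~\ref{rem:inside}.

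\subsection{Comments and applications}

\subsubsection*{Comparison with earlier work}
The closest result is \cite[Theorem~1]{GMM26}, which covers polychromatic sequences. Its proof gives a quality of order $2^{-N}/N$ and a probability of success of at least $2^{-N}/(N(N+1))$. Theorem~\ref{thm:main} removes the restriction on $\sigma$ and replaces these quantities by $1/(500N)$ and $1/2$.

\subsubsection*{Method}
We do not cut the annulus. Instead, we describe all the arms at once as level lines of a function on its universal cover. A first exploration reveals a set around which the arms can be chosen to wind only a bounded number of times. We attach to this set $N$ parallel tubes that spiral outwards, in a direction chosen by a coin. For at least one of the two directions, the arms have to cross the tubes. A second exploration then advances along the tubes from their inner ends, only as far as it is forced to.

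Several ingredients come from \cite{GMM26}: cutting a tube lengthwise and stopping successive arms in successive lanes, choosing a side at random, and repeating the attempt in concentric layers. The description of disjoint paths by a dual potential, computed by shortest paths, is classical in the theory of planar flows \cite{Has81,KNK93}; see also \cite{Sch94}. The main new steps are Propositions~\ref{prop:hull} and~\ref{prop:flood}.

\subsubsection*{Dependence on the number of arms}
Our tubes consist of $O(N)$ squares each when $\eta=1/(500N)$. For critical FK-percolation, this gives a version of the strong separation of \cite[Theorem~8]{GMM26} with the explicit constant $e^{-CN^2}$; see Theorem~\ref{thm:FK}.

\subsection{Limits of exposition}

The ideal statement would combine the widest possible tubes with success of probability one. The next result shows that Theorem~\ref{thm:main} achieves the former up to an absolute constant, and that the latter is impossible.

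\begin{thm}\label{thm:limits}
Let $\sigma$, $r$, $R$ and $\calG$ be as in Theorem~\ref{thm:main}, but with $\eta>0$ arbitrary.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\eta>12/N$, then no set $\eta$-exposes paths of colours $\sigma$.
\item Suppose that the cells meeting $\Ann(R/2,R)$ have diameter at most $\eta R/4$ and that $A_\sigma(r,R)\ne\varnothing$. Let $M$ be the number of cells meeting $\Ann(r,R)$, and let $\bbP$ colour the cells by independent fair coins. Then, for every exploration algorithm,
\[
\bbP\big[\text{$\Exp$ $\eta$-exposes paths of colours $\sigma$}\,\big|\,A_\sigma(r,R)\big]\le 1-2^{-M}.
\]
\end{enumerate}
\end{thm}

One may take $M=O(\eta^{-2})$ in (b). For $\eta\le1/(500N)$, the smallest probability of failure that can be guaranteed over all tilings and measures therefore lies between $\exp(-C\eta^{-2})$ and $\exp(-c/(N\eta))$. We do not determine its exact order.

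\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:labels} encodes arms as level lines, and Section~\ref{sec:hull} controls their winding. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:limits} in Section~\ref{sec:limits}. Section~\ref{sec:FK} deals with FK-percolation.

\section{Arms as level lines}\label{sec:labels}

Until the end of Section~\ref{sec:main} we work under the assumptions of Theorem~\ref{thm:main}. Exchanging the colours if needed, we assume that $\sigma$ contains a $1$, and we extend $\sigma$ to an $N$-periodic sequence indexed by $\bbZ$. Set
\[
W=(3N+2)\cdot 2\eta R\le 10N\eta R,
\]
and fix radii $s$ and $t$ with
\begin{equation}\label{eq:radii}
s\ge R/2+3W,\qquad t=s+20W,\qquad t+W\le R.
\end{equation}

\subsection{The covering strip}

The \emph{filling} of a finite connected union of cells is obtained by adding the bounded components of its complement. Since at most three cells meet at a point, it is a closed Jordan domain. Let $D$ be the filling of the union of the cells meeting $\La_t$. It contains $\La_t$ in its interior and is contained in $\La_{t+\eta R}$.

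Let $\bbS$ be the universal cover of $\overline{D\setminus\La_r}$. It is a strip whose \emph{bottom} covers $\partial\La_r$ and whose \emph{top} covers $\partial D$. Write $\tau$ for the deck transformation given by one counterclockwise turn; we think of it as a translation to the right. Cells and their colours lift to $\bbS$, and revealing a cell reveals all its translates.

A \emph{vertical path} is a path in $\bbS$ from a cell touching the bottom to a cell touching the top. A \emph{horizontal walk} is a bi-infinite walk from the left end of $\bbS$ to its right end. We use planar duality in its usual form for tilings with three cells at each vertex:
\begin{equation}\label{eq:duality}
\begin{gathered}
\text{a set of cells contains a vertical path if and only if}\\
\text{it shares a cell with every horizontal walk.}
\end{gathered}
\end{equation}

We draw a vertical path $\gamma$ as a simple curve from bottom to top that meets only cells of $\gamma$. Each other cell then lies to the left or to the right of $\gamma$, and a walk avoiding $\gamma$ stays on one side.

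A \emph{family} is a sequence $(\gamma_i)_{i\in\bbZ}$ of disjoint vertical paths, ordered from left to right, with $\gamma_i$ of colour $\sigma_i$ and $\gamma_{i+N}=\tau\gamma_i$. On $A_\sigma(r,R)$, stopping the arms at $\partial D$ and lifting them gives a family.

\subsection{Labellings}

\begin{definition}
A \emph{labelling} of a $\tau$-invariant set of cells is a function $h$ from this set to $\frac12\bbZ$ such that
\begin{enumerate}[label=(L\arabic*)]
\item $h(\tau c)=h(c)+N$;
\item no integer lies strictly between the labels of two adjacent cells;
\item if $h(c)$ is an integer $i$, then $\om(c)=\sigma_i$.
\end{enumerate}
\end{definition}

Every family defines a labelling of $\bbS$: give the label $i$ to the cells of $\gamma_i$, and the label $i+\frac12$ to the cells between $\gamma_i$ and $\gamma_{i+1}$.

Upper bounds on labels propagate from cell to cell. For a cell $c$ and $x\in\frac12\bbZ$, set
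\[
F_c(x)=\begin{cases}\lfloor x\rfloor+1&\text{if }\om(c)=\sigma_{\lfloor x\rfloor+1},\\ \lfloor x\rfloor+\frac12&\text{otherwise.}\end{cases}
\]
The map $F_c$ is non-decreasing and $F_c(x)\ge x$. By (L2) and (L3), every labelling satisfies
\begin{equation}\label{eq:propagate}
h(c')\le F_{c'}(h(c))\qquad\text{for adjacent cells $c$ and $c'$.}
\end{equation}

Let $\lambda=(\lambda_n)_{n\in\bbZ}$ be a horizontal walk with $\lambda_{n+p}=\tau\lambda_n$ for some $p\ge1$, and put
\[
a_n=N\lceil n/p\rceil+\tfrac12 .
\]
Let $X$ be a connected $\tau$-invariant set of cells containing $\lambda$. A \emph{chain} consists of an index $n$ and a finite walk $c_0=\lambda_n,c_1,c_2,\dots$ in $X$. Its \emph{values} are $x_0=a_n$ and $x_l=F_{c_l}(x_{l-1})$ for $l\ge1$. For $c\in X$, let $H_X(c)$ be the infimum of the final values of the chains ending at $c$. This function depends only on the colours in $X$, and it can only decrease when $X$ grows.

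\begin{lem}\label{lem:max}
Suppose that $h$ is a labelling of $\bbS$ with $h(\lambda_n)\le a_n$ for all $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $H_X$ is a labelling of $X$, with $H_X\ge h$ and $H_X(\lambda_n)\le a_n$.
\item If $H_X(c)$ is an integer $i$, then some walk in $X$ goes from the left end of $\bbS$ to $c$ and has $H_X<i$ on all its other cells.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:propagate} and induction, every chain satisfies $x_l\ge h(c_l)$. Thus $H_X\ge h$ and the infimum is attained. Chains with a single cell give $H_X(\lambda_n)\le a_n$. Property (L1) follows from $a_{n+p}=a_n+N$. Adding one step to an optimal chain gives $H_X(c')\le\lfloor H_X(c)\rfloor+1$ for adjacent cells, which is (L2). Since the $a_n$ are not integers, an integer value can only come from the first case in the definition of $F_c$. This gives (L3).

For (b), take an optimal chain ending at $c$, started from $\lambda_n$ say. Its values are non-decreasing, and the one preceding the integer value $i$ is smaller than $i$. Hence $H_X<i$ on all its earlier cells. Moreover $H_X(\lambda_{n'})\le a_{n'}\le a_n<i$ for $n'\le n$, so the chain can be prolonged to the left along $\lambda$.
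\end{proof}

Subtracting a multiple of $N$ from a labelling gives a labelling. The assumption of Lemma~\ref{lem:max} can therefore always be met on $A_\sigma(r,R)$.

\section{Controlling the winding}\label{sec:hull}

An arm may keep returning to $\partial\La_s$ while making arbitrarily many turns around the annulus. We replace $\La_s$ by an explored set for which this can be ruled out.

\subsection{Exploring the hull}

In this subsection, all cells are cells of $\overline{D\setminus\La_r}$. Let $d(c)$ be the least number of open cells on a path from a cell touching $\La_r$ to $c$, both ends included. Call a path \emph{optimal} if it attains this minimum.

First reveal all cells touching $\La_r$. Then repeat the following step until some revealed cell meets $\partial\La_s$. Among the revealed cells that have an unrevealed neighbour, choose one minimising $d$, call it the \emph{parent}, and reveal one of its unrevealed neighbours. Ties are broken by a fixed rule.

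This is Dijkstra's algorithm. Any path from $\La_r$ to an unrevealed cell passes through a revealed cell with an unrevealed neighbour. The newly revealed cell $c$ therefore satisfies $d(c)=d(\text{parent})+\om(c)$. In particular, the values of $d$ that the algorithm needs are known to it, and the values at successive parents are non-decreasing.

The \emph{hull} $E$ is the filling of the union of $\La_r$ and the revealed cells. We also reveal the cells added by the filling. The hull meets $\partial\La_s$ and is contained in $\La_{s+\eta R}$. Let $m$ be the value of $d$ at the last parent, and set
\[
\psi(c)=d(c)-\om(c)/2 .
\]
Every cell $c$ of $E$ along $\partial E$ was revealed before the filling, so it is the end of an optimal path contained in $E$. It has an unrevealed neighbour, so $d(c)\ge m$. Also $d(c)\le m+\om(c)$. Hence
\begin{equation}\label{eq:level}
|\psi(c)-m|\le\tfrac12\qquad\text{for every cell $c$ of $E$ along $\partial E$.}
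\end{equation}

We keep the notation $E$, $\partial E$ and $\psi$ for the lifts to $\bbS$. The line $\partial E$ is divided into arcs, each on the boundary of one cell of $E$. Listing these cells from left to right gives a horizontal walk $\lambda$ with $\lambda_{n+p}=\tau\lambda_n$ for some $p$. From now on $\lambda$ denotes this walk. We remain free to choose which arc has index $0$.

\subsection{A family with bounded winding}

\begin{prop}\label{prop:hull}
On $A_\sigma(r,R)$ there is a family with a member $\gamma$ such that $\{n:\lambda_n\in\gamma\}$ is contained in an interval of length less than $3p$.
\end{prop}

\begin{proof}
Take an optimal path to a cell minimising $d$ among the cells touching $\partial D$. Its last cell in $E$ lies along $\partial E$. Replace the part up to that cell by an optimal path contained in $E$. The resulting path is still optimal, and can be drawn so as to cross $\partial E$ exactly once. Let $\Gamma$ be one of its lifts, and give the index $0$ to the arc of $\partial E$ that it crosses. The translates of $\Gamma$ are disjoint, and
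\begin{equation}\label{eq:sides}
\text{$\lambda_n$ is on or left of $\tau^j\Gamma$ if $n\le jp$,\quad and on or right of $\tau^j\Gamma$ if $n\ge jp$.}
\end{equation}

\smallskip\noindent\textbf{Polychromatic sequences.}
There is a closed arm, so $\Gamma$ is closed. In any family, an open member avoids all translates of $\Gamma$, so one of its own translates lies between $\Gamma$ and $\tau\Gamma$. By \eqref{eq:sides}, that translate contains $\lambda_n$ only for $0<n<p$.

\smallskip\noindent\textbf{Monochromatic sequences.}
Now $\sigma_i=1$ for all $i$, and the arms may have to be rerouted. Give a step between adjacent cells $c,c'$ the length $(\om(c)+\om(c'))/2$, and write $\ell(P)$ for the length of a walk $P$. By (L2) and (L3), every labelling is $1$-Lipschitz for this length. So is $\psi$, because $d(c')\le d(c)+\om(c')$. Since $\Gamma$ is optimal, its part between two cells $g,g'$ has length exactly $|\psi(g)-\psi(g')|$.

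We claim that, if $j\le j'$, $n\le jp$ and $n'\ge j'p$, then every walk $P$ from $\lambda_n$ to $\lambda_{n'}$ satisfies
\begin{equation}\label{eq:key}
\ell(P)\ge (j'-j)N-1 .
\end{equation}
By \eqref{eq:sides}, $P$ visits a cell $\tau^jg$ and afterwards a cell $\tau^{j'}g'$, with $g,g'\in\Gamma$. Split $P$ into three parts at these visits. By \eqref{eq:level}, the first and third parts have lengths at least
\[
|\psi(g)-m|-\tfrac12\qquad\text{and}\qquad|\psi(g')-m|-\tfrac12 .
\]
If $h$ is the labelling of any family, the second part has length at least
\[
h(\tau^{j'}g')-h(\tau^jg)=(j'-j)N+h(g')-h(g)\ge(j'-j)N-|\psi(g)-\psi(g')| .
\]
Adding the three bounds and using the triangle inequality proves \eqref{eq:key}.

Let $H=H_X$, where $X$ is the set of all cells of $\bbS$. It is a labelling by Lemma~\ref{lem:max}. Along a chain we have $\lfloor x_l\rfloor=\lfloor x_{l-1}\rfloor+\om(c_l)$. A chain following a walk $P$ from $\lambda_n$ to $\lambda_{n'}$ therefore has final value at least $N\lceil n/p\rceil+\ell(P)-\frac12$. Apply \eqref{eq:key} with $j=\lceil n/p\rceil$ and $j'=\lfloor n'/p\rfloor$, noting that it is trivial if $j>j'$. We obtain
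\begin{equation}\label{eq:pinned}
N\lfloor n'/p\rfloor-\tfrac32\le H(\lambda_{n'})\le N\lceil n'/p\rceil+\tfrac12\qquad\text{for all }n'\in\bbZ .
\end{equation}

By (L1) and (L2), every horizontal walk meets each of the sets $\{H=i\}$, $1\le i\le N$. By \eqref{eq:duality} and (L3), each of these sets contains an open vertical path. These $N$ paths and their translates are disjoint, since they carry distinct labels. Numbered from left to right, they form a family. By \eqref{eq:pinned}, the member contained in $\{H=1\}$ contains $\lambda_n$ only for $0<n<3p$.
\end{proof}

The family of Proposition~\ref{prop:hull} depends on unexplored cells. It is used only in the analysis, and the algorithm never needs to know it.

\section{Exposition along spirals: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Flooding channels}\label{sec:flood}

We first describe the second exploration without reference to tubes. Divide the top of $\bbS$ into closed arcs $(I_i)_{i\in\bbZ}$, ordered from left to right, with $I_{i+N}=\tau I_i$ and with each endpoint in only one cell of $\bbS$. Let $(C_i)_{i\in\bbZ}$ be disjoint finite sets of cells outside $E$, called \emph{channels}, with $C_{i+N}=\tau C_i$. Assume that
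\begin{enumerate}[label=(C\arabic*)]
\item every cell of $C_i$ is joined within $C_i$ to a cell touching $I_i$, and some cell of $C_i$ is adjacent to $E$;
\item every cell of $E$ adjacent to $C_i$ is equal to $\lambda_n$ for some $n$ with $a_n<i$.
\end{enumerate}

The \emph{flood} starts from the set $X$ of cells of $E$ in $\bbS$. At any time, let $Z_i$ be the set of cells joined within $C_i\setminus X$ to a cell touching $I_i$. A cell $c\notin X$ adjacent to $X$ is \emph{eligible} if
\begin{itemize}
\item $c$ belongs to none of the sets $Z_i$, or
\item $c$ belongs to some $Z_i$ and has a neighbour $c'\in X$ with $H_X(c')<i$.
\end{itemize}
As long as there is an eligible cell, reveal one and add it to $X$, together with its translates (which are eligible too). The set $X$ remains connected and $\tau$-invariant, and the process stops after finitely many queries. In the final state, the \emph{$i$-th front} is the set of cells of $X\cap(C_i\cup E)$ that are adjacent to $Z_i$.

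\begin{prop}\label{prop:flood}
Suppose that some labelling $h$ of $\bbS$ satisfies
\begin{equation}\label{eq:witness}
h(\lambda_n)\le a_n\ \text{ for all $n$},\qquad h(c)>i\ \text{ for all $i$ and all cells $c$ touching $I_i$}.
\end{equation}
Then the flood reveals no cell of $C_i$ touching $I_i$. Moreover, the final set $X$ contains disjoint paths $\gamma_i$ starting from the bottom, ordered from left to right, such that $\gamma_{i+N}=\tau\gamma_i$, the colour of $\gamma_i$ is $\sigma_i$, and $\gamma_i$ contains the whole $i$-th front.
\end{prop}

\begin{proof}
Below, $X$, $Z_i$ and $H=H_X$ refer to the final state. By Lemma~\ref{lem:max}, $H$ is a labelling of $X$ and $H\ge h$.

\smallskip\noindent\textbf{Labels on the fronts.}
A cell that was revealed while it belonged to $Z_i$ has a neighbour with $H<i$, so its own label is at most $i$. By \eqref{eq:witness}, it does not touch $I_i$. This proves the first assertion. By (C1), it follows that the fronts are non-empty.

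Let $c$ be in the $i$-th front. No cell is eligible any more, so $H(c)\ge i$. By (C2), $c$ is not in $E$, hence $c\in C_i$. Being adjacent to the final set $Z_i$, the cell $c$ belonged to $Z_i$ when it was revealed. Thus $H(c)=i$.

\smallskip\noindent\textbf{Construction of the paths.}
Fix $1\le i\le N$ and set
\[
\calL=\{c\in X:H(c)<i\},\qquad \calR=\{c\in X:H(c)>i\}\cup\bigcup_{j\ge i}Z_j .
\]
No cell of $\calL$ is adjacent to a cell of $\calR$, by (L2) and because no cell is eligible. By periodicity, $\calL$ is bounded on the right and $\calR$ is bounded on the left. Hence no horizontal walk stays in $\calL\cup\calR$. By \eqref{eq:duality}, some vertical path $\pi$ avoids $\calL\cup\calR$.

The first cell of $\pi$ touches the bottom, so it is in $X$. Let $\gamma_i$ be the longest initial part of $\pi$ contained in $X$. Its cells have label $i$, hence colour $\sigma_i$.

If $\gamma_i=\pi$, its last cell touches some $I_j$, and $j<i$ by \eqref{eq:witness} and $H\ge h$. Otherwise, the next cell of $\pi$ is adjacent to $X$ and not eligible, so it lies in some $Z_j$. It is not in $\calR$, so again $j<i$. In both cases, adding cells of $Z_j$ if needed turns $\gamma_i$ into a vertical path $\pi'$ ending on $I_j$, with $j<i$.

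Now let $c$ be in the $i$-th front. By Lemma~\ref{lem:max}(b), there is a walk that comes from the left end of $\bbS$ through $\calL$, visits $c$, and continues through $Z_i$ to $I_i$. Since $I_i$ is to the right of $I_j$, this walk shares a cell with $\pi'$. The path $\pi'$ avoids $\calL$ and $Z_i$, so the shared cell is $c$. As $c\in X$, we conclude that $c\in\gamma_i$.

\smallskip\noindent\textbf{Order of the paths.}
Stop $\gamma_i$ at its last cell in the $i$-th front, and define the remaining paths by translation. They are disjoint because their labels differ. Continuing each $\gamma_i$ through $Z_i$ gives disjoint vertical paths ending on the arcs $I_i$. They are therefore ordered from left to right.
\end{proof}

\subsection{Spiral tubes}\label{sec:tubes}

Once the hull is known, choose a curve in $E\cap\La_s$ from $\La_r$ to a point $z\in\partial\La_s$. After a rotation, $z$ is on the side $\{x=s\}$. Consider a square grid of mesh $W$ having $\{x=R\}$ as a grid line, and let $B$ be a square of this grid containing $z$. The \emph{hook} consists of the eight squares around $B$, except the one directly east of $B$. It is a C-shaped sequence of seven squares, with both ends in $\{x\ge s\}$.

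We define two self-avoiding sequences of squares $\calT^+$ and $\calT^-$. Each runs through the hook from its south-east end to its north-east end, and continues eastwards along the same row. It then spirals outwards for six full turns in $\Ann(s+3W,t-W)$, returns to that row, and follows it to $\{x=R\}$. The turns are counterclockwise for $\calT^+$ and clockwise for $\calT^-$. Only the hook can meet $E$.

Cut $\calT^\pm$ lengthwise into $3N+2$ lanes of width $2\eta R$, and keep the lanes numbered $3,6,\dots,3N$. Prolong each of them by one small square beyond $\{x=R\}$, and take this as its first square. Each lane has at most $50/\eta\le\eta^{-2}$ squares. We obtain $N$ tubes of quality $\eta$ in $\Ann(s-2W,(1+2\eta)R)$, at distance at least $4\eta R$ from each other and from the sides of $\calT^\pm$.

A crossing of one of these tubes runs through the whole hook. That part of it can be closed up in $\{x>s\}$ into a loop that winds around $z$ but not around $\La_r$. It therefore meets the curve chosen above, and so
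\begin{equation}\label{eq:blocked}
\text{every crossing of each of the tubes meets $E$.}
\end{equation}

\smallskip\noindent\textbf{The arcs.}
In the final straight part, draw a horizontal ray along the middle of the gap just south of each tube, from infinity until it first hits $D$. After a small perturbation, the $N$ hitting points are not vertices of the tiling. They divide $\partial D$ into $N$ arcs. Each ray can be continued to $\partial\La_t$ through the cell it hits, and this cell meets no tube. The continued rays divide the exterior of $\La_t$ into sectors, each containing one arc and the outer part of one tube. Thus each tube meets $\partial D$ only in its own arc.

Lift the tubes to the universal cover of $\overline{\bbR^2\setminus\La_r}$, which contains $\bbS$. Number the lifts $(T_i^\pm)_{i\in\bbZ}$ from left to right, so that $T_i^+$ and $T_i^-$ coincide in the hook. Let $I_i^\pm$ be the arc of the top through which $T_i^\pm$ passes. The two spirals differ by twelve turns, so
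\begin{equation}\label{eq:twelve}
I_i^+=I^-_{i+12N}.
\end{equation}

\smallskip\noindent\textbf{The channels.}
Consider the cells of $\bbS$ outside $E$ that meet $T_i^\pm$. Let $C_i^\pm$ consist of those that are joined, through such cells, to one touching $I_i^\pm$. For a given sign the channels are disjoint, since no cell meets two lifted tubes.

Follow the middle line of $T_i^\pm$ from its first square until it hits $\partial E$, at a point $u_i$. This point exists by \eqref{eq:blocked}, which gives (C1). It lies in the hook, so it does not depend on the sign. The $u_i$ are ordered from left to right, and $u_{i+N}=\tau u_i$. The channel $C_i^\pm$ lies between the middle lines of $T^\pm_{i-1}$ and $T^\pm_{i+1}$, so it touches $\partial E$ only between $u_{i-1}$ and $u_{i+1}$.

Give the index $0$ to an arc of $\partial E$ containing $u_{N+1}$. The cells of $E$ adjacent to $C_1^+,\dots,C_N^+$ are then of the form $\lambda_n$ with $n\le0$, for which $a_n\le\frac12$. By periodicity, (C2) holds for all the channels $C_i^+$.

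The \emph{$+$ flood} is the flood with arcs $I_i^+$ and channels $C_i^+$. The \emph{$-$ flood} is defined from $I_i^-$ and $C_i^-$ in the same way after exchanging left and right. That is, every index $i$, including those of the colours, is replaced by $N+1-i$, and $\lambda$ is read backwards, with $u_0$ in the role of $u_{N+1}$.

\begin{lem}\label{lem:sign}
On $A_\sigma(r,R)$, the assumption of Proposition~\ref{prop:flood} holds for at least one of the two floods.
\end{lem}

\begin{proof}
Take the family and the member $\gamma$ given by Proposition~\ref{prop:hull}. Replacing $\gamma$ by a translate, we may assume that it contains $\lambda_n$ only for $0<n<4p$. Let $I_j^+$ be an arc on which $\gamma$ ends.

Suppose first that $j\le-2N$. Shift the numbering of the family by a multiple of $N$, so that the index of $\gamma$ lies in $(-N,0]$, and let $h$ be the corresponding labelling. The cells $\lambda_n$ with $n\le0$ are left of $\gamma$, so their labels are negative. By periodicity, $h(\lambda_n)\le a_n$ for all $n$. The path $\tau^2\gamma$ has index larger than $N$ and ends on $I^+_{j+2N}$, with $j+2N\le0$. Every cell touching $I_1^+\cup\dots\cup I_N^+$ is on or right of $\tau^2\gamma$, so its label is larger than $N$. By periodicity, \eqref{eq:witness} holds for the $+$ flood.

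The mirror image of this argument applies to the $-$ flood, provided some member $\gamma'$ of the family avoids the part of $\lambda$ from $u_0$ rightwards and ends on an arc $I^-_{j'}$ with $j'\ge3N+1$. Suppose that $j>-2N$, and take $\gamma'=\tau^{-6}\gamma$. It contains no $\lambda_n$ with $n\ge-2p$, while $u_0$ is equal to or right of $\tau^{-2}u_{N+1}$. By \eqref{eq:twelve}, it ends on $I^+_{j-6N}=I^-_{j+6N}$, and $j+6N>4N\ge3N+1$.
\end{proof}

\begin{lem}\label{lem:expose}
If the assumption of Proposition~\ref{prop:flood} holds for one of the two floods, then its final set $\eta$-exposes paths of colours $\sigma$, by means of the tubes of the same sign.
\end{lem}

\begin{proof}
We drop the sign. The paths $\gamma_1,\dots,\gamma_N$ of Proposition~\ref{prop:flood} project to disjoint paths starting from $\partial\La_r$, with the right colours and cyclic order.

Consider a curve in $T_i$ that starts in the first square and meets $X$. We claim that its first point $y$ in $X$ belongs to $\gamma_i$. The curve can meet the top of $\bbS$ only in $I_i$, and the cells of $\bbS$ that it meets there belong to $C_i$. They are not in $X$, by Proposition~\ref{prop:flood}, so $y$ is not on the top. Consider the cells that the curve meets from its last visit to the top before $y$, up to but excluding $y$. They are outside $X$, they meet $T_i$, and they form a connected set touching $I_i$. Hence they belong to $Z_i$. A cell of $X$ containing $y$ is thus adjacent to $Z_i$, and it is in $C_i\cup E$ because it meets $T_i$. It belongs to the $i$-th front, hence to $\gamma_i$. This proves the claim.

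Condition (i) of exposition follows from the claim and \eqref{eq:blocked}. Condition (ii) follows from the claim and the disjointness of the tubes.
\end{proof}

\subsection{Conclusion}

An \emph{attempt at radius $s$} consists of the following steps.
\begin{enumerate}
\item Explore the hull $E$.
\item Choose a sign by a fair coin.
\item Run the flood of that sign.
\end{enumerate}
It is successful if its final set exposes paths of colours $\sigma$ by means of the corresponding tubes. This can be read from the revealed colours. By Lemmas~\ref{lem:sign} and~\ref{lem:expose}, an attempt is successful with probability at least $1/2$ in each fixed configuration of $A_\sigma(r,R)$.

Let $k=\lfloor1/(500N\eta)\rfloor$, so that $25kW\le R/2$. The radii
\[
s_l=R/2+(25l-22)W,\qquad l=1,\dots,k,
\]
all satisfy \eqref{eq:radii}. Make attempts at these radii in increasing order, with independent coins, and stop at the first success. Each attempt starts afresh, and reuses an earlier answer only when it asks for the same cell.

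The $l$-th attempt queries only cells contained in $\La_{s_l+21W}$, while the tubes of later attempts avoid the interior of $\La_{s_l+23W}$. Failed attempts therefore do not affect later exposition zones. In each configuration of $A_\sigma(r,R)$, the algorithm fails with probability at most $2^{-k}$. Averaging over the configuration proves Theorem~\ref{thm:main}.\qed

\begin{rem}[Exposition towards the inside]\label{rem:inside}
The same proof applies with the two boundaries exchanged, using tubes at scale $r$ that start in $\La_r$. One then assumes that $\La_R$ is a union of cells and that the cells meeting $\Ann(r,2r)$ have diameter at most $\eta r$. The hook needs a change, since $z$ may be near a corner of $\La_s$. Take instead the ring of squares at distance three from $B$, opened at a corner lying in $\La_{s-2W}$, and let the spirals run inwards from there. This affects only the absolute constant $500$.
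\end{rem}

\section{Obstructions: Proof of Theorem~\ref{thm:limits}}\label{sec:limits}

\subsection{The width of the tubes}

An exposing set is contained in $\La_{(1+\eta)R}$. The first square of each tube has a side on $\partial\La_{(1+2\eta)R}$, and this side belongs to the exposition zone. The zones are disjoint, so $2\eta RN\le8(1+2\eta)R$. A tube has between $1$ and $\eta^{-2}$ squares, so $\eta\le1$. Hence $N\eta\le12$, which proves (a).

\subsection{The probability of failure}

Fix the auxiliary randomness, so that the algorithm is deterministic. It suffices to find one colouring of the $M$ cells that lies in $A_\sigma(r,R)$ and on which the algorithm fails. We may stop the algorithm as soon as it queries any other cell, since it has then failed. As before, assume that $\sigma_{i_0}=1$ for some $i_0$.

We use the standard greedy adversary of decision-tree complexity. Answer each query by ``closed'' if some configuration of $A_\sigma(r,R)$ agrees with this answer and all previous ones. Otherwise answer ``open''. The answers always remain compatible with $A_\sigma(r,R)$, so they describe the run of the algorithm on some configuration of this event.

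Suppose that this run exposes paths $\gamma_1,\dots,\gamma_N$ by tubes $T_1,\dots,T_N$. Let $c^*$ be the last cell of $\gamma_{i_0}$; it was declared open. In each $T_i$, take the crossing that starts on the outer side of the first square and follows the middle line. If it meets $c^*$, divert it around $c^*$ by at most $\eta R/2$. Every cell that meets both $\Ann(r,R)$ and this curve has diameter at most $\eta R/4$, and is therefore contained in $T_i$.

Follow the curve until it first meets a cell $c_i$ of $\gamma_i$, and discard the part of $\gamma_i$ after $c_i$. In particular, $c^*$ is discarded. If $c_i$ does not meet $\partial\La_R$, then the cells met before $c_i$, since the last visit to $\partial\La_R$, contain a path from a neighbour of $c_i$ to $\partial\La_R$. These cells are unexplored and their interiors lie in the exposition zone of $\gamma_i$. The paths obtained for different $i$ are therefore disjoint. Give the $i$-th one the colour $\sigma_i$.

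We have built arms of colours $\sigma$ that do not use $c^*$. So some configuration of $A_\sigma(r,R)$ has $c^*$ closed and agrees with all the other answers. The adversary would then have declared $c^*$ closed. This contradiction proves (b).\qed

\section{Application to FK-percolation}\label{sec:FK}

\subsection{The model and crossing estimates}

Fix $q\in[1,4]$. Let $\phi$ be the critical FK-percolation measure on $\bbZ^2$ with cluster weight $q$. Write $\phi^\xi_G$ for the measure on a finite subgraph $G$ with boundary condition $\xi$, the free one being denoted by $0$. We refer to \cite{Gri06} for the definitions, the FKG inequality, the spatial Markov property, the comparison of boundary conditions and self-duality.

As in \cite{GMM26}, we view bond configurations as colourings of a tiling. Vertices are open octagons, faces are closed octagons, and edges are squares coloured by their state. Arms are then vertex-disjoint primal or dual paths.

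We use the following theorem of \cite{DST17}. For each $\rho>0$ there is $c>0$ such that, for all $n\ge1$ and all $\xi$,
\[
\phi^\xi_{[-n,(\rho+1)n]\times[-n,2n]}\big[\text{$[0,\rho n]\times[0,n]$ has an open horizontal crossing}\big]\ge c .
\]
Consider a tube made of $L$ squares of side at least $100$, and let $\mathsf T$ be the graph formed by its edges at distance at least $2$ from its boundary. Combining $O(L)$ rectangle crossings by the FKG inequality gives
\begin{equation}\label{eq:RSW}
\phi^0_{\mathsf T}[\text{the tube has an open crossing}]\ge c_0^{\,L},
\end{equation}
with $c_0=c_0(q)>0$. The same holds for the dual model.

\subsection{Separating and extending arms}

Let $A^{\rm sep}_\sigma(r,2R)$ be the event that $A_\sigma(r,2R)$ is realised by arms whose parts outside $\La_R$ are at distance at least $R/(500N)$ from each other.

\begin{thm}\label{thm:FK}
There is $C=C(q)$ such that the following holds. For all $N\ge1$, $\sigma\in\{0,1\}^N$, $R\ge CN$ and $r<R/2$, and for every configuration $\om_{\rm in}$ of the edges in $\La_{R/2}$,
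\[
\phi\big[A^{\rm sep}_\sigma(r,2R)\,\big|\,\om_{\rm in}\big]\ \ge\ e^{-CN^2}\,\phi\big[A_\sigma(r,R)\,\big|\,\om_{\rm in}\big].
\]
\end{thm}

\begin{proof}
The gluing step follows \cite[Section~5]{GMM26}. Take $\eta=1/(500N)$, and $C$ large enough that $\eta R\ge100$. Run the algorithm of Theorem~\ref{thm:main} under $\phi[\,\cdot\,|\,\om_{\rm in}]$. It is successful with probability at least $\frac12\phi[A_\sigma(r,R)\,|\,\om_{\rm in}]$. Condition on a successful run. The resulting law is $\phi$ conditioned on the states of the explored edges and on $\om_{\rm in}$.

Prolong the tubes $T_i$ of Section~\ref{sec:tubes} in a straight line, until their first squares lie outside $\La_{2R}$. They have $O(N)$ squares each, avoid $\La_{R/2}$, and are at distance at least $4\eta R$ from each other.

Suppose that $\sigma_i=1$, and let $\mathsf T$ be the graph associated with $T_i$. Let $V$ be the set of vertices that lie on $\gamma_i$ or are endpoints of its edges. Let $\mathsf F_i$ be the set of edges of $\mathsf T$ having an endpoint that can be reached from the first square in $\mathsf T\setminus V$. These edges meet the exposition zone, so they are unexplored. They are attached to the other edges of $\mathsf T$ only at vertices of $V$, which are already connected to each other by $\gamma_i$.

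By the spatial Markov property and the comparison of boundary conditions, the conditional law on $\mathsf F_i$ given all other edges dominates the marginal of $\phi^0_{\mathsf T}$. Every crossing of $T_i$ meets $\gamma_i$, so an open crossing in $\mathsf T$ begins with an open path in $\mathsf F_i$ from the first square to $V$. By \eqref{eq:RSW}, such a path exists with conditional probability at least $e^{-O(N)}$, whatever the states of the other edges. When $\sigma_i=0$, apply the same argument to the dual model.

The sets $\mathsf F_i$ are disjoint, so all $N$ paths exist with conditional probability at least $e^{-O(N^2)}$. Joined to the paths $\gamma_i$, they realise $A_\sigma^{\rm sep}(r,2R)$.
\end{proof}

\begin{rem}
The proof also applies to critical site percolation on the triangular lattice. There the order $N^2$ cannot be improved, since the polychromatic $N$-arm exponent equals $(N^2-1)/12$ \cite{SW01}.
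\end{rem}

\end{document}
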